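# Which inflation mechanisms survive SUSY breaking at an arbitrary scale?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how a gravitationally coupled supersymmetry-breaking sector deforms the inflaton potential when the back reaction of the other fields is included. For a general Kähler potential $K$ and superpotential, we obtain the effective potential at large gravitino mass in closed form. It is governed by the Hessian of $K$ and by the trilinear parameter $A$ of the hidden sector. It implies that F-term inflation with an unbroken R-symmetry is destroyed unless $|A-2|\le1$ or $|A-4|\le1$, and these two discs cannot be made smaller. For stabilizer models with real $A<1$ we prove a curvature bound on the gravitino mass, valid to all orders in the back reaction, with an optimal leading coefficient. By contrast, the original Polonyi sector changes the potential by at most 21% for every gravitino mass, up to a slow-roll correction. Finally, for $A=0$ hidden sectors located at a critical point of their Kähler potential, we find the necessary and sufficient condition for the inflaton potential to be exactly independent of the gravitino mass. We realize it with unconstrained multiplets.

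## 1 Introduction

Slow-roll inflation accounts for the nearly scale-invariant fluctuations seen in the cosmic microwave background (CMB) [1]. It requires a flat potential, which in supergravity is easily lifted by Planck-suppressed terms. A standard remedy combines a shift symmetry of the Kähler potential with a stabilizer multiplet $S$, and it accommodates an essentially arbitrary inflaton potential [2, 3].

A realistic model must also break supersymmetry (SUSY) in the present vacuum, and the sector that does so acts during inflation as well. Abe, Aoki, Hasegawa and Yamada [4] compared this effect in three models. They explained the differences through the rescaling factor $\Omega=-3e^{-K/3}$ of conformal supergravity, evaluated on the undeformed trajectory. They found the shift-symmetric model insensitive to SUSY breaking, provided that quartic Kähler couplings are large enough to suppress the back reaction.

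At fixed couplings the back reaction eventually matters. Buchmüller, Dudas, Heurtier and Wieck [5] expanded to second order in $S$ and found $m_{3/2}\lesssim H$ in several versions of chaotic inflation. They stated that they did not claim a no-go theorem. Refs. [6, 7] extended the analysis to moduli and to other potentials. In these works the uplifting field is stabilized near the origin. In the stabilizer models with such a Polonyi field, the original potential $V_0$ turns into $-3V_0$ at large $m_{3/2}$.

Some ways around the bound are known. The linear soft term of hybrid inflation [8] can be cancelled by tuning the couplings of a singlet or by a no-scale structure [9]. With a nilpotent multiplet, one can obtain inflation and an arbitrary gravitino mass by factorizing the superpotential [10] or by encoding the potential in the Kähler metric [11]. These are particular constructions, and they do not say which models survive in general.

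In this paper we answer that question for hidden sectors that enter the Kähler potential and superpotential additively. We replace the rescaling factor by a formula that includes the back reaction and holds for any number of fields. From it we derive a no-go theorem with an optimal domain of validity. We also give results that hold at every gravitino mass. They show that $m_{3/2}\lesssim H$ is not a property of stabilizer models as such: it already fails for the original Polonyi sector, without any tuning. All statements are at tree level.

In Sec. 2 we treat three stabilizer models at finite gravitino mass. Sec. 3 gives the general description that explains their different behavior. Sec. 4 discusses the implications for inflationary observables, and Sec. 5 concludes. Two proofs are given in the appendices.

## 2 Back reaction of SUSY breaking in three stabilizer models

We set $M_{\rm pl}=1$. An inflaton sector with chiral multiplets $z^i$ is coupled to a hidden sector $X^a$ by

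$$
\mathcal K=K(z,\bar z)+\hat K(X,\bar X),\qquad \mathcal W=W(z)+m\,w(X),\qquad m\ge0 .\tag{2.1}
$$

The potential is $V=e^{\mathcal K}(|D\mathcal W|^2-3|\mathcal W|^2)$, where norms are taken with the inverse Kähler metric. We write $V_0=3H^2$ for the potential of $(K,W)$ alone.

We assume that $\hat U=e^{\hat K}(|Dw|^2-3|w|^2)$ has a nondegenerate local minimum $X_0$ with $\hat U=0$ and $w\neq0$. We normalize $\hat K(X_0)=0$ and $w(X_0)=1$, so that $m=m_{3/2}$ wherever $K=W=0$ and $X=X_0$. Two numbers characterize the hidden sector:

$$
A=\hat K^{a\bar b}\hat K_a\overline{D_bw}\,\Big|_{X_0},\qquad \nu=|\partial\hat K|^2\Big|_{X_0}.\tag{2.2}
$$

The first is the usual trilinear coefficient of gravity mediation [12]. The Polonyi model [13] has $A=3-\sqrt3$. The strongly stabilized version used in [4, 5], with $\hat K=|X|^2-|X|^4/\Lambda^2$ and $\Lambda\ll1$, has $A\simeq\Lambda^2/2$.

In this section the inflaton sector is

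$$
K=k(\Phi,\bar\Phi)+q(|S|^2),\qquad W=Sf(\Phi),\qquad \Phi=\frac{\phi+i\sigma}{\sqrt2},\tag{2.3}
$$

with $k=\sigma^2+O(\sigma^4)$, $q=|S|^2+O(|S|^4)$, and $f$ real on the real axis. On the trajectory $\sigma=S=0$ we have $V_0=f^2$. The first slow-roll parameter is $\epsilon=f'^2/f^2$, where $f'=df/d\Phi$.

### 2.1 The strongly stabilized hidden sector

First we let $A$ be real with $A<1$, and allow any $q$. Let $g=K_{S\bar S}$, and define a radial variable and the curvature of the stabilizer by

$$
\tau=|S|^2q'(|S|^2),\qquad \varkappa=-\frac1{2g}\,\partial_S\partial_{\bar S}\log g .\tag{2.4}
$$

We also need the constants

$$
\delta=3-A,\qquad v=\frac{8}{3+\sqrt{9-16/\delta}},\qquad h=1-\frac v2,\qquad c(A)=\frac{3v^4}{4\delta^2h}.\tag{2.5}
$$

In particular $c(0)=\tfrac34(11\sqrt{33}-59)\simeq3.14$.

**Result 1.** *Fix $\phi$ with $f\ne0$ and $\nu+\epsilon\le3$, and let $\kappa\ge0$. Suppose that the metric is regular and $\varkappa\le\kappa$ on the disc $\tau\le\tau_*=h/(1+\kappa+\kappa h)$. If*

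$$
m^2>c(A)\,(\kappa+1)\,H^2,\tag{2.6}
$$

*then $V$ takes negative values in this disc at $\sigma=0$, $X=X_0$.*

*Conversely, take $q=\kappa^{-1}\log(1+\kappa|S|^2)$ with $\kappa>1/2$. If $m^2\le c(A)(\kappa-\tfrac12)H^2$, then $V\ge0$ for all $S$ at $\sigma=0$, $X=X_0$.*

The proof is in Appendix B and involves no expansion in $S$. Letting $\sigma$ and $X$ move can only lower the minimum, so (2.6) also applies to the fully dynamical theory. The converse shows that the coefficient of $\kappa$ is optimal when $X$ is frozen, as it is for a nilpotent multiplet. For $A=0$ and large $\kappa$, the second-order formula of [5] would put the zero of the potential at $m^2\simeq2\kappa H^2$. The correct threshold for constant curvature is $3.14\,\kappa H^2$.

As an example, take $q=|S|^2-\zeta|S|^4$ as in [4]. Then $\varkappa=2\zeta(1-8\zeta\tau)^{-3/2}$. For $0\le A<1$ we have $h<0.187$. With $\kappa=4\zeta$ this gives $8\zeta\tau_*<1/3$, and hence $\varkappa<4\zeta$ on the disc. The minimum over $S$ is therefore negative once $m^2>c(A)(1+4\zeta)H^2$, although $\Omega$ is constant along the trajectory.

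### 2.2 The original Polonyi sector

Next we remove both quartic terms:

$$
\mathcal K=k+|S|^2+|X|^2,\qquad \mathcal W=Sf(\Phi)+\mu(X+\beta),\qquad \beta=2-\sqrt3,\quad\mu>0.\tag{2.7}
$$

In this subsection we keep the conventional normalization $\hat K=|X|^2$. The vacuum is at $X_0=\sqrt3-1$, with $m_{3/2}=\mu e^{t_0/2}$ and $t_0=X_0^2=4-2\sqrt3$.

Define $\Psi(E)$ for $E\ge0$ through a parameter $t\in(0,t_0]$:

$$
E+\mu^2=\mu^2\beta^2\,\frac{(2-t)^2}{t^3},\qquad \Psi=(E+\mu^2)\,e^t\,\frac{4-8t+t^2}{(2-t)^2}.\tag{2.8}
$$

**Result 2.** *For every $\mu$ we have $\Psi(0)=0$ and*

$$
0.79<e^{t_0}(2\sqrt3-3)\le\Psi'(E)=e^t(1-t)<1 .\tag{2.9}
$$

*The inequality $V\ge e^k\Psi(|f|^2)$ holds on the whole field space. At $\sigma=0$,*

$$
\Psi(V_0)\le\min_{S,X}V\le\Psi(V_0)+0.92\,\epsilon V_0 .\tag{2.10}
$$

To prove this, fix $\Phi$ and put $F=(|f|^2+\mu^2)^{1/2}$ and $a=\mu\beta/F\in(0,\beta]$. A unitary rotation of $(S,X)$ to $(y,y_\perp)$ gives $\mathcal W=F(y+a)$. Then

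$$
V=e^{k+|y|^2+|y_\perp|^2}\Big[\,|D_\Phi\mathcal W|^2+F^2\big(|1+\bar y(y+a)|^2+(|y_\perp|^2-3)|y+a|^2\big)\Big].\tag{2.11}
$$

Consider $p(y)=e^{|y|^2}\big(|1+\bar y(y+a)|^2-3|y+a|^2\big)$. At fixed $|y|$ it is affine in ${\rm Re}\,y$, so its minimum lies on the real axis. There

$$
p'(y)=2e^{y^2}(1+ay+y^2)(y^3+ay^2-2a).\tag{2.12}
$$

The quadratic factor is positive. The cubic is negative at its local maximum $y=-2a/3$, so it has a single real root. This root is positive and obeys $a=y^3/(2-y^2)$.

With $t=y^2$, the range $0<a\le\beta$ corresponds to $0<t\le t_0$. Substituting the root gives $F^2\min p=\Psi(|f|^2)$. This is nonnegative, and it vanishes at $t=t_0$, that is, at $f=0$. The remaining terms in (2.11) can only increase $V$, which proves the global inequality.

At $\sigma=0$ the minimizing point has $|S|^2\le t\le t_0$. The omitted term $e^tf'^2|S|^2$ is thus at most $t_0e^{t_0}\epsilon V_0<0.92\,\epsilon V_0$, which proves (2.10).

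Finally, we differentiate $F^2p$ with respect to $F^2$ at fixed $\mu\beta$. The minimizing $y$ may be held fixed, so

$$
\Psi'=e^t\big[1-t+t^2-ay(2-t)\big]=e^t(1-t).
$$

This decreases with $t$, and (2.9) follows.

Thus the Minkowski vacuum is a global minimum, and there is no critical gravitino mass of the kind found in Result 1. For chaotic inflation, with $k=\sigma^2$ and $f\propto\Phi$, both $k$ and $|f|$ increase with $|\sigma|$. In that case (2.10) also holds after minimizing over $\sigma$.

### 2.3 The model with a holomorphic quadratic term

In the third model the deformation vanishes identically. We take

$$
\mathcal K=k+|S|^2-\zeta|S|^4+|X|^2-\frac{|X|^4}{\Lambda^2},\qquad
\mathcal W=Sf(\Phi)+m\,e^{S^2}\big(1+\sqrt3X+X^2\big).\tag{2.13}
$$

The Kähler potential does not depend on $m$, and the inflaton sector at $m=0$ is the original one. A Kähler transformation brings (2.13) to the form (2.1), with $X_0=0$ and $A=\nu=0$. It adds to $K$ the Giudice–Masiero-type term $S^2+\bar S^2$ [14].

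**Result 3.** *Let $\zeta\ge1$ and $\Lambda\le1$. For all $f$ and all $m\ge0$, the line $\sigma=S=X=0$ is stationary in the transverse directions, and $V=f^2$ on it. The transverse quadratic part of $V$ satisfies*

$$
V_2\ge\tfrac12M_\sigma^2\sigma^2+(3H^2+m^2)\big(|S|^2+|X|^2\big),\tag{2.14}
$$

*where $M_\sigma^2=2f^2+f'^2-ff''$ is the squared mass of $\sigma$ at $m=0$.*

To see this, we expand the covariant derivatives to the orders needed:

$$
\begin{aligned}
D_\Phi\mathcal W&\simeq f'S-i\sqrt2\,m\sigma,\\
D_S\mathcal W&\simeq f(\Phi)+m(2S+\bar S)(1+\sqrt3X)+f|S|^2,\\
D_X\mathcal W&\simeq m\big(\sqrt3+2X+\bar X+\sqrt3S^2+\sqrt3|X|^2\big)+fS\bar X .
\end{aligned}\tag{2.15}
$$

Write $S=s_1+is_2$ and $X=x_1+ix_2$. The linear terms $6mfs_1+6\sqrt3m^2x_1$ of $|D\mathcal W|^2$ cancel against those of $3|\mathcal W|^2$. The constant term is $f^2$, and the quadratic terms are

$$
\begin{aligned}
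V_2={}&\tfrac12M_\sigma^2\sigma^2+(\sqrt2\,m\sigma+f's_2)^2+(4\zeta f^2+f'^2+9m^2)s_1^2+(4\zeta f^2+m^2)s_2^2\\
&+\Big(f^2+\frac{12m^2}{\Lambda^2}\Big)|X|^2+4m^2x_2^2+2\sqrt3\,mf\,(x_1s_1-3x_2s_2).
\end{aligned}\tag{2.16}
$$

The inequalities

$$
2\sqrt3\,|mfx_1s_1|\le3f^2s_1^2+m^2x_1^2,\qquad 6\sqrt3\,|mfx_2s_2|\le3f^2s_2^2+9m^2x_2^2
$$

now give (2.14).

So the Hessian stays positive for every $m$ whenever $M_\sigma^2>0$. A simple real zero of $f$ is a locally stable Minkowski vacuum with $m_{3/2}=m$.

## 3 The effective potential at a high SUSY-breaking scale

The three models have the same constant $\Omega$ along the undeformed trajectory, yet they behave very differently. We now identify the quantities responsible, for a general inflaton sector.

### 3.1 The general formula

The potential of (2.1) is exactly quadratic in $m$. We write $V=V^{(0)}+mL+m^2U$, where

$$
\begin{aligned}
V^{(0)}&=e^{\mathcal K}\big[\,|DW|^2+(|\partial\hat K|^2-3)|W|^2\big],\\
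L&=2e^{\mathcal K}\,{\rm Re}\big[\bar w\,K^{i\bar j}K_{\bar j}D_iW+(\hat K^{a\bar b}\hat K_a\overline{D_bw}-3\bar w)W\big],\\
U&=e^K\big[e^{\hat K}|w|^2|\partial K|^2+\hat U\big].
\end{aligned}\tag{3.1}
$$

Here $DW$ refers to the inflaton sector only. Since $V$ is homogeneous in $(W,m)$, large $m$ means $m\gg H$. It does not require $m$ to approach the Planck scale.

For $X$ near $X_0$, the function $U$ is nonnegative and vanishes only where $\partial K=0$ and $X=X_0$. In a compact region with $X$ near $X_0$, configurations of bounded energy are therefore driven to the critical set of $K$ as $m\to\infty$.

Let $p$ be a critical point, and normalize $K(p)=0$. By the Takagi factorization of a complex symmetric matrix, there are coordinates centered at $p$ in which

$$
K_{i\bar j}=\delta_{ij},\qquad K_{ij}=b_i\delta_{ij},\qquad b_i\ge0 .
$$

Denote the real and imaginary parts of the $z^i$ collectively by $\xi_\alpha$. Then

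$$
K=\sum_\alpha\lambda_\alpha\xi_\alpha^2+O(\xi^3),\tag{3.2}
$$

with $\lambda_\alpha=1+b_i$ for ${\rm Re}\,z^i$ and $\lambda_\alpha=1-b_i$ for ${\rm Im}\,z^i$. Define real components of the F-term at $p$ by

$$
{\rm Re}(W_iz^i)=\sum_\alpha F_\alpha\xi_\alpha,\qquad {\rm Re}\big[(3-A)W_iz^i\big]=\sum_\alpha\tilde F_\alpha\xi_\alpha .\tag{3.3}
$$

We call a connected manifold $M$ of critical points *nondegenerate* if its tangent space is the kernel of (3.2) at each point. The trajectories of Sec. 2 are examples.

**Result 4.** *Let $M$ be a nondegenerate critical manifold of $K$, with $K=0$ on $M$. Over any compact part of $M$ and for large $m$, the potential has a unique transverse minimum near $M\times\{X_0\}$. It lies at a distance $O(1/m)$, and its value is*

$$
\boxed{\;V_{\rm eff}=-2m\,{\rm Re}[(3-A)W]+V_0+\nu|W|^2-Q(W)-\sum_{\lambda_\alpha\ne0}\Big(F_\alpha-\frac{\tilde F_\alpha}{\lambda_\alpha}\Big)^2+O(1/m).\;}\tag{3.4}
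$$

*Here $Q$ is a nonnegative real quadratic form on $\mathbb C$ that depends only on the hidden sector. The error estimate also holds for all derivatives along $M$.*

For the proof we expand (3.1) around $(p,X_0)$, with $\Delta X=X-X_0$:

$$
\begin{aligned}
U&=\sum_\alpha\lambda_\alpha^2\xi_\alpha^2+\hat U_2(\Delta X)+\dots,\\
L&=-2\,{\rm Re}[(3-A)W]+2\sum_\alpha(\lambda_\alpha F_\alpha-\tilde F_\alpha)\xi_\alpha+\ell_W(\Delta X)+\dots,\\
V^{(0)}&=V_0+\nu|W|^2+\dots .
\end{aligned}\tag{3.5}
$$

The quadratic form $\hat U_2$ is positive definite. The linear form $\ell_W$ depends on $p$ only through $W(p)$, and it is real-linear in $W(p)$.

The Hessian of $U$ is thus positive in the normal directions, and the lemma of Appendix A applies. Completing the squares in $\xi_\alpha$ gives the sum in (3.4). Completing them in $\Delta X$ gives $Q(W)=-\min(\hat U_2+\ell_W)$. This proves Result 4.

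If $W$ vanishes on $M$, the limiting potential is $V_0$ minus a sum of squares. For real $A$ and a stabilizer with $K\supset|S|^2+\frac b2(S^2+\bar S^2)$, where $b$ is real and $b\neq\pm1$, we obtain

$$
V_{\rm eff}\to\Big[1-\Big(1-\frac{3-A}{1+b}\Big)^2\Big]V_0 .\tag{3.6}
$$

This accounts for all of Sec. 2:

| Model | $b$ | $A$ | $\lim V_{\rm eff}/V_0$ |
|---|---|---|---|
| Sec. 2.1, $\Lambda\to0$ | $0$ | $0$ | $-3$ |
| Sec. 2.2 | $0$ | $3-\sqrt3$ | $2\sqrt3-3$ |
| Sec. 2.3 | $2$ | $0$ | $1$ |

The first line reproduces [5, 7]. The second agrees with (2.9) once the factor $e^{\hat K(X_0)}=e^{t_0}$ is absorbed into $V_0$. The case $b=0$, $A=2$ corresponds to the tadpole cancellation of [9].

### 3.2 R-symmetric models

Suppose there is a holomorphic symmetry $R$ of the inflaton sector with

$$
K\circ R=K,\qquad W\circ R=\omega W,\qquad \omega=e^{2\pi i/N},\quad N\ge3 .\tag{3.7}
$$

Every $U(1)_R$ symmetry that leaves $K$ invariant contains such a transformation.

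**Result 5.** *Assume (3.7) and*

$$
|A-2|>1,\qquad |A-4|>1 .\tag{3.8}
$$

*(i) Let $p$ be fixed by $R$, with $V_0(p)>0$. If $\partial K(p)\ne0$, then $V(p,X_0)$ grows as $m^2$. If $\partial K(p)=0$, then for all large $m$ the potential is negative at points within $O(1/m)$ of $(p,X_0)$.*

*(ii) Let $M$ be an $R$-invariant nondegenerate critical manifold, and let $p\in M$. Suppose that $W(p)\neq0$, or that $W$ vanishes on $M$ and $V_0(p)>0$. Then $V_{\rm eff}<0$ at one of the points $R^jp$ for all large $m$.*

*(iii) Condition (3.8) is optimal. If $|A-2|<1$ or $|A-4|<1$, there is a $U(1)_R$-symmetric model in which $V_{\rm eff}$ tends to a positive multiple of $V_0$, for an arbitrary $f$.*

We begin with (ii). Passing from $p$ to $R^jp$ is equivalent to replacing $W$ by $\omega^jW$. Note that (3.8) implies $\delta=3-A\ne0$. If $W(p)\neq0$, then ${\rm Re}(\delta\omega^jW)>0$ for some $j$, and (3.4) tends to $-\infty$ there.

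If $W$ vanishes on $M$, then $W_i=0$ whenever $b_i=1$, because ${\rm Im}\,z^i$ is then tangent to $M$. The limit of (3.4) becomes

$$
\sum_{\lambda_\alpha\ne0}\Big(\frac{2F_\alpha\tilde F_\alpha}{\lambda_\alpha}-\frac{\tilde F_\alpha^2}{\lambda_\alpha^2}\Big).\tag{3.9}
$$

We average this over $j=0,\dots,N-1$. Since $N\geq3$, we have $\sum_j\omega^{2j}=0$. For both components of $z^i$ it follows that

$$
\langle F_\alpha\tilde F_\alpha\rangle=\tfrac12|W_i|^2\,{\rm Re}\,\delta,\qquad\langle\tilde F_\alpha^2\rangle=\tfrac12|\delta|^2|W_i|^2 .
$$

Summing over $\lambda_\alpha=1\pm b_i$ gives

$$
\big\langle\lim V_{\rm eff}\big\rangle=\sum_{b_i\neq1}|W_i|^2\,\frac{(1-|A-2|^2)+b_i^2\,(1-|A-4|^2)}{(1-b_i^2)^2}.\tag{3.10}
$$

Under (3.8) every coefficient is negative. Since $V_0=\sum_i|W_i|^2>0$, this proves (ii).

For (i), the first case is immediate from (3.1). In the second case $W(p)=0$. Substituting $\xi/m$ for $\xi$ in (3.5) gives

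$$
\lim_{m\to\infty}V(\xi/m,X_0)=V_0+\sum_\alpha\big[\lambda_\alpha^2\xi_\alpha^2+2(\lambda_\alpha F_\alpha-\tilde F_\alpha)\xi_\alpha\big].\tag{3.11}
$$

The kernel of (3.2) is invariant under $R$. Its image under $dW$ is therefore a real subspace of $\mathbb C$ invariant under multiplication by $\omega$, so it is either $\mathbb C$ or $\{0\}$.

If the image is $\mathbb C$, then (3.11) is unbounded below. If it is $\{0\}$, the minimum of (3.11) is (3.9). Because $R$ fixes $p$, this equals its own average (3.10), which is negative. No nondegeneracy assumption was needed.

For (iii), take

$$
K=\sigma^2+|S|^2+|T|^2+b(ST+\bar S\bar T),\qquad W=Sf(\Phi),
$$

with $b\ge0$, $b\ne1$, and opposite R-charges for $S$ and $T$. The line $\sigma=S=T=0$ is fixed by $R$, and both Takagi values in the $(S,T)$ plane equal $b$. Hence the limit is $V_0$ times the coefficient in (3.10). This coefficient is positive for $b=0$ if $|A-2|<1$, and for large $b$ if $|A-4|<1$. This completes the proof.

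The strongly stabilized sector has $A\simeq0$ and satisfies (3.8). The failure seen in the examples of [5] is therefore shared by every R-symmetric trajectory, whatever the Kähler potential and the number of fields. The Polonyi value $3-\sqrt3$ lies inside the first disc. The restriction $N\ge3$ is also necessary, since the inflaton sector of Sec. 2.3 has the symmetry $S\to-S$, $W\to-W$.

### 3.3 Exact independence of the SUSY-breaking scale

Finally we characterize the trajectories that are not deformed at all.

**Result 6.** *Assume $\partial\hat K(X_0)=0$. Let $\mathcal C$ be a connected regular curve in the inflaton sector, with $W=0$ at one of its points, for instance at the vacuum. Then $V$ and its full gradient on $\mathcal C\times\{X_0\}$ are independent of $m$ if and only if*

$$
K_i=0,\qquad W=0,\qquad K_{ij}K^{j\bar k}\bar W_{\bar k}=2W_i\qquad\text{on }\mathcal C .\tag{3.12}
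$$

Independence of $m$ means that $U$, $L$ and their gradients vanish. By (3.1), $U=0$ is equivalent to $K_i=0$, and then $dU=0$ as well. At such points, using $A=0$,

$$
\partial_iL=e^K\big(K_{ij}K^{j\bar k}\bar W_{\bar k}-2W_i\big).\tag{3.13}
$$

This gives the last condition in (3.12).

Let $u^i$ be tangent to $\mathcal C$. Differentiating $K_j=0$ along the curve gives $u^iK_{ij}=-K_{j\bar k}\bar u^{\bar k}$. Contracting (3.13) with $u^i$ then yields $-\overline{u^iW_i}=2u^iW_i$, so $u^iW_i=0$. Thus $W$ is constant on $\mathcal C$, and hence zero.

Conversely, (3.12) makes (3.13) vanish. It also makes $L$ and its hidden-sector derivatives vanish, because these are linear in $W$ and $\bar W$ when $K_i=0$. This proves Result 6.

The proof shows that a nonzero F-term must be orthogonal to the trajectory. In this class of theories, exact independence therefore *requires* a stabilizer. It also requires $K_{ij}$ to have the Takagi value 1 along the inflaton and the Takagi value 2 along the F-term. Result 3 shows that these conditions are compatible with stability for all $m$.

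## 4 Implications for inflationary observables

In the model of Sec. 2.3 the metric is flat up to terms of second order in the transverse fields, so the trajectory is a geodesic. The background and the linear curvature perturbation obey the single-field equations with potential $f^2$. The spectral index $n_s$ and the tensor-to-scalar ratio $r$ are exactly independent of $m_{3/2}$.

For example, the $\alpha$-attractor [15] is obtained from

$$
k=-3\alpha\log\cos\Big(\sqrt{\tfrac{2}{3\alpha}}\,\sigma\Big),\qquad f=f_0\tanh\frac{\Phi}{\sqrt{3\alpha}} .\tag{4.1}
$$

Here $ff''\le0$, so $M_\sigma^2>0$ along the entire trajectory. The usual predictions $n_s\simeq1-2/N_e$ and $r\simeq12\alpha/N_e^2$, with $N_e$ the number of e-folds, then hold for any gravitino mass.

In the Polonyi model, the potential at leading order in slow roll is $\Psi(V_0)$. Differentiating (2.8) and (2.9) gives

$$
0<(E+\mu^2)\Psi''=t^2e^t\,\frac{2-t}{6-t}<0.132 .
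$$

The slow-roll parameters of $\Psi(V_0)$ are therefore

$$
\epsilon_\Psi=\rho^2\epsilon,\qquad \eta_\Psi=\rho\,\eta+2\tilde\rho\,\epsilon,\tag{4.2}
$$

where $\eta$ is the second slow-roll parameter of $V_0$ and

$$
1\le\rho=\frac{V_0\Psi'}{\Psi}<1.27,\qquad 0\le\tilde\rho=\frac{V_0^2\Psi''}{\Psi}<0.17 .
$$

These bounds are uniform in $\mu$. For $m_{3/2}\gg H$, Result 4 shows that the full effective potential tends to a constant multiple of $V_0$, together with its derivatives. The original slow-roll parameters are then recovered. For $m_{3/2}\ll H$ the stabilizer is light, as it already is in this model without SUSY breaking.

The other two models of [4] also fit into this picture. A minimal Kähler potential has a single critical point, so no trajectory remains at large $m$.

In the conformal model of [4] the hidden sector is added to $\Omega$ rather than to $K$, so (3.4) does not apply. The potential is still quadratic in $m$, and the coefficient $U$ computed in [4] does not vanish identically along the trajectory. A large $|\Omega|$ makes this term small, but it does not give independence of $m$.

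## 5 Conclusion

We have determined the effect of an additive SUSY-breaking sector on inflation, including the back reaction. At a high breaking scale the answer is (3.4). The relevant data are the critical set of $K$, the Takagi values of $K_{ij}$, and the hidden-sector parameter $A$. The value of the rescaling factor on the trajectory does not suffice.

For trajectories with an unbroken R-symmetry this gives a no-go theorem outside two optimal discs in the $A$ plane. For stabilizer models with real $A<1$, the gravitino mass obeys the all-order bound (2.6). The original Polonyi sector evades the no-go theorem without tuning, and the condition (3.12) removes the deformation altogether.

The scope of these results is as follows. They concern tree-level F-term potentials. Eq. (2.6) gives the scale above which the minimum over $S$ is negative, and CMB constraints can be stronger. We keep the hidden vacuum energy at zero, so we do not cover inflation on an inverted potential with a retuned uplift, as proposed for natural inflation in [7]. Contact terms between the sectors change $U$ and $L$, and with them the discs in (3.8). The lemma of Appendix A still applies to such couplings whenever its hypotheses hold.

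## Appendix A: A general description of the heavy fields

The second-order elimination of heavy fields is familiar; see, e.g., [6, 7]. We need it with uniform control of the remainder.

**Lemma.** *Let $V=V^{(0)}+mL+m^2U$, with smooth coefficients. Suppose that $U$ and $dU$ vanish on a submanifold $\mathcal N$, and that the Hessian $\mathsf H$ of $U$ is positive definite in the normal directions. Over a compact part of $\mathcal N$ and for large $m$, the function $V$ has exactly one critical point on each sufficiently small normal disc. It is a minimum, it lies at a distance $O(1/m)$ from $\mathcal N$, and its value is*

$$
V_{\rm eff}=mL+V^{(0)}-\tfrac12\,d_\perp L\cdot\mathsf H^{-1}d_\perp L+O(1/m).\tag{A.1}
$$

*The error estimate holds for all derivatives along $\mathcal N$.*

Put $\vartheta=1/m$ and use tubular coordinates $(p,\xi)$. The function

$$
\vartheta^2V=U+\vartheta L+\vartheta^2V^{(0)}
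$$

is smooth in $(p,\xi,\vartheta)$. By compactness, it is strictly convex in $\xi$ on discs of a fixed small radius for all small $\vartheta$. It therefore has at most one critical point on each disc.

The implicit function theorem at $\vartheta=0$ provides one. It is smooth in $(p,\vartheta)$ and equals $\xi=-\vartheta\,\mathsf H^{-1}d_\perp L+O(\vartheta^2)$. The critical value is also smooth in $(p,\vartheta)$, with Taylor expansion

$$
\vartheta L+\vartheta^2\big(V^{(0)}-\tfrac12d_\perp L\cdot\mathsf H^{-1}d_\perp L\big)+\vartheta^3\mathcal R(p,\vartheta),
$$

where $\mathcal R$ is smooth. Dividing by $\vartheta^2$ proves the lemma.

## Appendix B: The back reaction of the stabilizer to all orders

Here we prove Result 1. Choose the sign of $S$ so that $f>0$, and put $\chi=m/f$ and $\gamma=3-\nu-\epsilon\in[0,3]$. At $\sigma=0$ and $X=X_0$, the exact potential is

$$
\frac V{f^2}=e^q\Big[\frac{|1+q'\bar S(\chi+S)|^2}{g}-2\delta\chi\,{\rm Re}\,S-\gamma|S|^2\Big].\tag{B.1}
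$$

The constant $v$ of (2.5) is the smaller root of $v^2-3\delta v+4\delta=0$. Since $\delta>2$, the two roots lie on opposite sides of 2. Hence $h>0$, and the quadratic equation gives

$$
h=v-1-\frac{v^2}{2\delta}.\tag{B.2}
$$

**The bound.** Take $S=s>0$, and define $\Theta=s^2g$ and $u=\chi\tau/s$. Then

$$
\frac V{f^2}=e^q\,\frac{s^2}\tau\Big[\frac\tau\Theta(1+\tau+u)^2-2\delta u-\gamma\tau\Big].\tag{B.3}
$$

From $d\tau/ds^2=g$ we obtain

$$
\frac{d\log s^2}{d\tau}=\frac1\Theta,\qquad \varkappa=-\frac12\frac{d^2\Theta}{d\tau^2}.
$$

Also $\Theta=\tau+O(\tau^2)$ near the origin. Integrating $\varkappa\le\kappa$ twice gives the first of the following inequalities. Integrating $d\log(s^2/\tau)/d\tau=1/\Theta-1/\tau$ gives the second, and the third follows from it:

$$
\Theta\ge\tau(1-\kappa\tau),\qquad \frac{s^2}{\tau}\le\frac1{1-\kappa\tau},\qquad u\ge\chi\sqrt{\tau(1-\kappa\tau)} .\tag{B.4}
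$$

Now set

$$
s_*^2=\frac h{1+\kappa},\qquad \chi_*=\frac{v^2}{2\delta s_*},\qquad u_*=\frac{\chi_*s_*}{1+\kappa s_*^2}.
$$

Then $\tau_*=s_*^2/(1+\kappa s_*^2)$ and $u_*=\chi_*\sqrt{\tau_*(1-\kappa\tau_*)}$. Condition (2.6) is precisely $\chi>\chi_*$.

By (B.4), $u(\tau_*)>u_*$, while $u\to0$ as $\tau\to0$. So $u=u_*$ at some $\tau<\tau_*$. At that point the bracket in (B.3) is strictly smaller than

$$
\frac{(1+\tau_*+u_*)^2}{1-\kappa\tau_*}-2\delta u_*
=\frac{\big(1+h+v^2/2\delta\big)^2-v^2}{1+\kappa s_*^2}=0,
$$

where the last step uses (B.2). Hence $V<0$ there.

**The converse.** For $q=\kappa^{-1}\log(1+\kappa|S|^2)$, the bracket in (B.1) is

$$
P=\big|1+(1+\kappa)|S|^2+\chi\bar S\big|^2-2\delta\chi\,{\rm Re}\,S-\gamma|S|^2 .
$$

At fixed $|S|=s$ this is affine in ${\rm Re}\,S$, so it suffices to consider $S=\pm s$.

For $S=-s$, put $Y=1+(1+\kappa)s^2$. Using $\delta>1$ and $\gamma\le3$, we find

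$$
P\ge(Y-\chi s)^2+2\chi s-3s^2\ge2Y-1-3s^2=1+(2\kappa-1)s^2>0 .
$$

For $S=s$, put $\kappa'=\kappa-\frac12$ and $Z=1+\kappa's^2+\chi s\ge1$. Then

$$
P\ge\big(Z+\tfrac32s^2\big)^2-3s^2-2\delta\chi s\ge Z^2-2\delta\chi s .
$$

If $P<0$, the number $\tilde v=\sqrt{2\delta\chi s}$ therefore satisfies $\kappa's^2<\tilde v-1-\tilde v^2/(2\delta)$. It follows that

$$
\chi^2=\frac{\tilde v^4}{4\delta^2s^2}>\kappa'\,\frac{\tilde v^4}{2\delta\,(2\delta\tilde v-2\delta-\tilde v^2)} .
$$

The last fraction diverges at both ends of the interval on which its denominator is positive. Its stationary points obey $\tilde v^2-3\delta\tilde v+4\delta=0$. At such a point the denominator equals $2\delta^2(2-\tilde v)$, so only the smaller root $v$ lies in the interval.

The minimum of the fraction is thus $v^4/(4\delta^2h)=c(A)/3$. Hence $P<0$ requires $m^2>c(A)(\kappa-\frac12)H^2$, which completes the proof.
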